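\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Bounds on Strong Coresets for $\ell_p$ Subspace Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong coreset for $\ell_p$ subspace approximation is a weighted subset of the input points that preserves, up to a factor $1\pm\eps$, the sum of $p$-th powers of distances to every subspace of dimension at most $k$. Woodruff and Yasuda constructed coresets of size $\tilde O(k\eps^{-4/p})$ for $p<2$ and $\tilde O(k^{p/2}\eps^{-p})$ for $p>2$. Lin, Mirrokni and Woodruff improved this to $\tilde O(k^{\max\{1,p/2\}}\eps^{-2})$. We determine the optimal size for every fixed $p\ge1$:
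\begin{itemize}
\item For $1\le p\le2$ it is $\Theta(k/\eps^2)$, with no logarithmic factors.
\item For even $p\ge4$ it is $\Theta(\min\{k^{p/2}/\eps^2,\ k^{(p+1)/2}/\eps+k^{p/2-1}/\eps^2\})$, again with no logarithmic factors. This is smaller than the previous upper bound by a factor of up to $k$, and is attained in polynomial time.
\item For all other $p>2$ it is $k^{p/2}/\eps^2$ up to logarithmic factors.
\end{itemize}
The upper bounds replace sampling by partial coloring. They include a reduction from strong coresets to $\ell_p$ subspace embeddings in dimension $k+1$ that loses no logarithms.
\end{abstract}

\section{Introduction}

\subsection{The $\ell_p$ subspace approximation problem}

Let $a_1,\dots,a_n\in\R^d$ be the rows of a matrix $A$, and fix $1\le p<\infty$. Write $|\cdot|$ for the Euclidean norm and $P_F$ for the orthogonal projection onto a subspace $F$. The cost of $F$ is
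\[
\cost_A(F)=\sum_{i=1}^n f_i(F),\qquad f_i(F)=|a_i-P_Fa_i|^p .
\]
The $\ell_p$ subspace approximation problem asks for the cheapest member of $\mathcal F_k$, the set of subspaces of dimension at most $k$. The case $p=2$ is principal component analysis. Smaller exponents discount distant points, and larger ones emphasize them. For $p\ne2$ the problem is NP-hard \cite{DTV11,CW15}, so algorithms usually shrink the input before they optimize.

\subsection{Sparsification and coresets}

\subsubsection{Strong coresets and row sparsifiers}

\begin{Definition}[Strong coreset]
A vector $w\in\R^n_{\ge0}$ is an \emph{$\eps$-coreset} of $A$ if $\sum_iw_if_i(F)=(1\pm\eps)\cost_A(F)$ for all $F\in\mathcal F_k$. Its size is its number of nonzero entries. We write $m_p(k,\eps)$ for the least $m$ such that every matrix, of any shape, has an $\eps$-coreset of size at most $m$.
\end{Definition}

An \emph{$\eps$-sparsifier} of $A$ is a vector $w\ge0$ with $\sum_iw_i|\ip{a_i}{x}|^p=(1\pm\eps)\sum_i|\ip{a_i}{x}|^p$ for all $x$. This is an $\ell_p$ subspace embedding by reweighted rows. When $d\le k+1$, every hyperplane is a query, so a coreset is a sparsifier. Coresets are therefore at least as large as sparsifiers in dimension $k+1$.

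\subsubsection{Prior work}

Sohler and Woodruff \cite{SW18} obtained summaries of size independent of $n$ and $d$ by modifying the points. Huang and Vishnoi \cite{HV20} did so with true subsets. Woodruff and Yasuda \cite{WY25} reached the right power of $k$, with sizes $\tilde O(k\eps^{-4/p})$ for $p<2$ and $\tilde O(k^{p/2}\eps^{-p})$ for $p>2$. The best bounds before this paper are those of Lin, Mirrokni and Woodruff \cite{LMW26}:
\[
k\eps^{-2}\log^{O(1)}(k/\eps)\quad(p<2),\qquad k^{p/2}\eps^{-2}\log^{p+5}(k/\eps)\quad(p>2).
\]
For $p=2$, size $O(k/\eps^2)$ is known \cite{CEMMP15}.

The known lower bounds come from sparsifiers \cite{LWW21}. For $p<2$ the bound is $\tilde\Omega(k/\eps^2)$ when $k\gtrsim\log(1/\eps)$. For $p>2$, the bound recorded in \cite{WY25,LMW26} is $\tilde\Omega(k^{p/2}/\eps+k/\eps^2)$, which leaves a polynomial gap. Both papers pose the following problem.

\begin{Question}\label{q:main}
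What is the order of $m_p(k,\eps)$ as a joint function of $k$ and $\eps$?
\end{Question}

\subsection{Our contributions}

We answer Question \ref{q:main} for every $p$. Throughout, $k\ge1$ and $0<\eps\le\eps_0(p)$, and implicit constants depend only on $p$.

\begin{Theorem}\label{thm:small}
If $1\le p\le2$, then $m_p(k,\eps)=\Theta(k/\eps^2)$.
\end{Theorem}

For even exponents, neither of the previous bounds is the truth, and there are three regimes.

\begin{Theorem}\label{thm:even}
If $p\ge4$ is an even integer, then
\[
m_p(k,\eps)=\begin{cases}
\Theta(k^{p/2}/\eps^2)&\text{if }\eps\ge k^{-1/2},\\
\Theta(k^{(p+1)/2}/\eps)&\text{if }k^{-3/2}\le\eps\le k^{-1/2},\\
\Theta(k^{p/2-1}/\eps^2)&\text{if }\eps\le k^{-3/2}.
\end{cases}
\]
A randomized algorithm finds a coreset of this size, with constant probability, in time $\tilde O(\mathrm{nnz}(A)+d^\omega)+d\cdot\mathrm{poly}(k/\eps)$.
\end{Theorem}

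No polynomial saving is possible for the remaining exponents.

\begin{Theorem}\label{thm:other}
If $p>2$ is not an even integer, then
\[
\frac{k^{p/2}}{\eps^2\log^{(3p+5)/2}(1/\eps)}\ \lesssim\ m_p(k,\eps)\ \lesssim\ \frac{k^{p/2}}{\eps^2}\log^2(2k)\log(k/\eps).
\]
\end{Theorem}

The new upper bounds in Theorems \ref{thm:small} and \ref{thm:other} follow from a general reduction.

\begin{Theorem}[Reduction to sparsifiers]\label{thm:reduction}
Let $p\ne2$. Let $M(N)\ge1$ be nondecreasing, with $M(N)/\sqrt N$ nonincreasing. Suppose that for every integer $N\ge1$, every matrix with $k+1$ columns has a $\sqrt{M(N)/N}$-sparsifier of size at most $N$. Then, for a constant $C=C(p)$,
\[
m\ge C\,\frac{M(m)+k^{\max\{1,p/2\}}}{\eps^2}\quad\Longrightarrow\quad m_p(k,\eps)\le m .
\]
\end{Theorem}

For $p<2$ we apply this to the recent linear-size sparsifiers of Reis and Rothvoss \cite{RR26} and of Dai and Kosov \cite{DK26}. The upper bound in Theorem \ref{thm:small} depends on those two preprints. Theorems \ref{thm:even}, \ref{thm:other} and \ref{thm:reduction} and all our lower bounds do not. We claim no running time outside the even case.

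\begin{table}[ht]
\centering
\caption{Coreset size bounds. Here $\ell=\log(k/\eps)$.}
\begin{tabular}{llll}
\toprule
&$1\le p<2$&even $p\ge4$&other $p>2$\\
\midrule
\cite{WY25}&$k\eps^{-4/p}\ell^{O(1)}$&$k^{p/2}\eps^{-p}\ell^{O(p^2)}$&$k^{p/2}\eps^{-p}\ell^{O(p^2)}$\\
\cite{LMW26}&$k\eps^{-2}\ell^{O(1)}$&$k^{p/2}\eps^{-2}\ell^{p+5}$&$k^{p/2}\eps^{-2}\ell^{p+5}$\\
This work, upper&$k\eps^{-2}$&$k^{p/2}\min\{\eps^{-2},\sqrt k\,\eps^{-1}+k^{-1}\eps^{-2}\}$&$k^{p/2}\eps^{-2}\ell^3$\\
This work, lower&matching&matching&$k^{p/2}\eps^{-2}/\log^{O(p)}(1/\eps)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

As in \cite{WY25,LMW26}, we split each row into its projection onto an optimal subspace and a residual. We then multiply the weights by $1+s_i$, where $s\in[-1,1]^n$ has many entries equal to $-1$, and repeat. This is the partial coloring approach to sparsification of Reis and Rothvoss \cite{RR20}.

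\subsubsection{Idea 1: colorings that remain subgaussian}

Rothvoss \cite{Rot17} finds a partial coloring by projecting a Gaussian vector onto a convex body. The projection is odd and Lipschitz, so its output is subgaussian. We use the body to enforce the constraints that random signs would violate. Every bound valid for random signs then holds as well, even if it is hard to verify.

\subsubsection{Idea 2: balancing tensors for even $p$}

For even $p$ the cost is a polynomial. Most of its terms are bilinear forms in tensor powers of the rows, as in Schechtman's embedding theorem \cite{Sch11}, and an operator norm constraint controls them. The leading term is a tensor tested only against an effectively $k$-dimensional family. A few linear constraints make its discrepancy independent of $n$, which gives the $1/\eps$ regime. Phillips and Tai \cite{PT20} used vector balancing \cite{Ban98} in a similar way for kernel densities. The next term needs both tools, on complementary eigenspaces.

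\subsubsection{Idea 3: sparsifiers give large convex bodies}

For general $p$, a sparsifier for the projected rows need not respect the residuals. We show that the existence of sparsifiers for all reweightings forces the body of good colorings to be large. The proof is a binary expansion in the style of \cite{LSV86}. Random signs then handle the residuals without logarithmic loss. To see this we write Euclidean norms as averages of scalar forms, as in \cite{SW18,WY25}.

\subsubsection{Idea 4: many hard instances in one space}

About $k^{p/2}$ unit vectors in $\R^k$ can be queried almost separately in $\ell_p$, a fact behind earlier lower bounds \cite{BLM89,LWW21}. We attach to each of them a group of points that is hard to sparsify. For non-even $p$, the group is the hypercube instance of Li, Wang and Woodruff \cite{LWW21}. For even $p$ it is an orthonormal frame, which we read through a derivative. Li \cite{Li26} also uses derivatives to prove embedding lower bounds.

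\subsection{Corollaries}

The proof of Theorem \ref{thm:even} also settles the sparsifier problem for even $p$. It improves the bound $O(d^{p/2}/\eps^2)$ of \cite{Sch11} when $\eps\ll d^{-1/2}$.

\begin{Corollary}\label{cor:sparsifier}
For even $p\ge4$ and $d\ge2$, the optimal size of an $\eps$-sparsifier for matrices with $d$ columns is $\Theta(\min\{d^{p/2}/\eps^2,\ d^{(p+1)/2}/\eps,\ d^p\})$.
\end{Corollary}

\subsection{Open directions}

We do not determine the logarithmic factors in Theorem \ref{thm:other}. Those in the upper bound come entirely from the sparsifier theorem that we invoke. Pellegrino and Teixeira \cite{PT26} recently removed the logarithm in the dimension from the embedding theorem for $p>2$. We do not use their result, but any bound of the form required by Theorem \ref{thm:reduction} transfers to coresets. It also remains to attain Theorem \ref{thm:small} efficiently, and to attain either optimal bound online.

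\section{Preliminaries}

For matrices and tensors, $|\cdot|$ is the Frobenius norm. We write $g$ for a standard Gaussian vector and $\gamma$ for its law. The \emph{discrepancy} of $s\in\R^n$ is
\[
\disc_A(s)=\sup_{F\in\mathcal F_k,\ \cost_A(F)>0}\frac{|\sum_is_if_i(F)|}{\cost_A(F)} .
\]
Thus $w\ge0$ is an $\eps$-coreset exactly when $\disc_A(w-\mathbf1)\le\eps$.

\subsection{Facts about Gaussians}

A random vector $s$ is $\sigma$-subgaussian if $\E e^{\ip\theta s}\le e^{\sigma^2|\theta|^2/2}$ for all $\theta$. We use the following standard facts \cite{LT91,AGM15,Ver18}, in which $\nu$ is any seminorm.

\begin{itemize}
\item[(G1)] \emph{Concentration.} If $f$ is $\sigma$-Lipschitz, then $f(g)-\E f(g)$ is $\sigma$-subgaussian. For $N$ such functions, $\E\max_jf_j(g)\le\max_j\E f_j(g)+\sigma\sqrt{2\log N}$. Also $(\E\nu(g)^u)^{1/u}\le C_u\E\nu(g)$.
\item[(G2)] \emph{Talagrand's comparison.} If $s$ is $\sigma$-subgaussian, then $\E\nu(s)\le C\sigma\E\nu(g)$.
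\item[(G3)] \emph{Contraction.} If $\Delta_i$ is a $\delta_i$-Lipschitz real function on a subset of $\R^a$ with $\Delta_i(0)=0$, then
\[
\E\sup_{y\in Y}\Big|\sum_ig_i\Delta_i(y_i)\Big|\le2\E\sup_{y\in Y}\Big|\sum_i\delta_i\ip{g^{(i)}}{y_i}\Big|,
\]
where the $g^{(i)}\in\R^a$ are independent standard Gaussians. This follows from the Sudakov--Fernique inequality.
\item[(G4)] \emph{Convex bodies.} Let $K\subseteq\R^N$ be closed, symmetric and convex. Then $\gamma(K+y)\le\gamma(K)$, and $\gamma_E(K\cap E)\ge\gamma(K)$ for every subspace $E$ (Anderson). Also $\gamma(K\cap[-1,1]^N)\ge2^{-N}\gamma(K)$ (\v Sid\'ak), and $\E\sup_{y\in K}\ip gy\ge cN\operatorname{vol}(K)^{1/N}$ (Urysohn).
\item[(G5)] \emph{Nets.} The Euclidean unit ball has a $\tau$-net in $\nu$ of size $\exp(C(\E\nu(g))^2/\tau^2)$ (dual Sudakov). A subset of a ball of radius $R$ in a $k$-dimensional normed space has a $\tau$-net of size $(1+2R/\tau)^k$.
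\end{itemize}

\subsection{Sparsification and selection theorems}

\begin{Theorem}[Sparsifiers]\label{thm:known}
Let $0<\eta\le1/2$. Every matrix with $d$ columns has an $\eta$-sparsifier of size $O(d/\eta^2)$ if $p=1$ \cite{RR26} or $1<p<2$ \cite[Theorem 1.1]{DK26}. If $p>2$, it has one of size $O(d^{p/2}\eta^{-2}\log^2(2d)\log(2d/\eta))$ \cite{LT91,WY23}.
\end{Theorem}

\begin{Theorem}[Kyng, Luh and Song \cite{KLS20}, Bernoulli case]\label{thm:kls}
For any vectors $z_1,\dots,z_N$ and any $y\in[0,1]^N$, there is $y'\in\{0,1\}^N$ with
$\|\sum_i(y_i-y_i')z_iz_i^\top\|_{\rm op}\le2\|\sum_i|z_i|^2z_iz_i^\top\|_{\rm op}^{1/2}$.
\end{Theorem}

\begin{Theorem}[Restricted invertibility \cite{SS12}, for projections]\label{thm:ri}
If $\Pi$ is an orthogonal projection on $\R^n$ of rank at least $\rho n$, there is a set $S$ of at least $\lfloor\rho n/4\rfloor$ coordinates such that $|\Pi s|^2\ge\rho|s|^2/4$ for all $s$ supported on $S$.
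\end{Theorem}

\subsection{Normalization}\label{sec:norm}

Let $F_0\in\mathcal F_k$ be optimal for $A$. Write $a_i=Uv_i+\rho_0b_i$, where $Uv_i=P_{F_0}a_i$, the $v_i$ span $\R^{k'}$ for some $k'\le k$, and $\rho_0^p=\cost_A(F_0)/n$. Take $b_i=0$ if $\rho_0=0$. Then $\frac1n\sum_i|b_i|^p\le1$. For vectors $x$ and matrices $X$, put
\[
\|x\|_V^p=\frac1n\sum_{i=1}^n|\ip x{v_i}|^p,\qquad\|X\|_V^p=\frac1n\sum_{i=1}^n|Xv_i|^p .
\]
For $p>2$, Lewis's theorem \cite{Lew78} lets us choose the coordinates so that $\frac1n\sum_i|v_i|^{p-2}v_iv_i^\top=(k')^{p/2-1}\Id$. Taking the trace, and then applying H\"older's inequality to $\frac1n\sum_i|v_i|^{p-2}|Xv_i|^2$, gives
\begin{equation}\label{eq:lewis}
\frac1n\sum_i|v_i|^p\le k^{p/2},\qquad|X|\le\|X\|_V,\qquad|x|\le\|x\|_V\qquad(p>2).
\end{equation}

Given $F$ of positive cost, put $c_F=(\cost_A(F)/n)^{1/p}$, $P=P_F$, $Q=\Id-P$, $X=QU/c_F$ and $\lambda=\rho_0/c_F$. Optimality of $F_0$ and the triangle inequality give
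\begin{equation}\label{eq:query}
\frac{f_i(F)}{\cost_A(F)}=\frac1n|Xv_i+\lambda Qb_i|^p,\qquad0\le\lambda\le1,\qquad\|X\|_V\le2,\qquad QX=X .
\end{equation}

Let $I$ be the set of $i$ with $|b_i|^p\le4$ and, if $p>2$, also $|v_i|^p\le4k^{p/2}$. Markov's inequality gives $|I|\ge n/2$. Our colorings are supported on $I$. In Section \ref{sec:upper}, sums over $i$ run over $I$, products of vectors in $\R^I$ are coordinatewise, and $\|t\|_u=(\frac1n\sum_{i\in I}|t_i|^u)^{1/u}$. These norms increase with $u$. Finally, let
\[
T=\{(\ip x{v_i})_{i\in I}:\|x\|_V\le1\}.
\]
This set has dimension at most $k$. Each $t\in T$ has $\|t\|_p\le1$, and $\|t\|_\infty\lesssim\sqrt k$ if $p>2$.

\section{Main coloring theorems}\label{sec:upper}

\subsection{Subgaussian partial colorings}

The next lemma analyzes the projection algorithm of \cite{Rot17}. The existence of partial colorings in bodies of measure $e^{-O(N)}$ is known \cite{RR23}. We give a proof because we also need the last conclusion.

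\begin{Lemma}\label{lem:color}
For every $\alpha>0$ there are $C,\delta,N_0>0$ with the following property. Let $N\ge N_0$. Let $K\subseteq\R^N$ be closed, symmetric and convex, and suppose that $e^{\alpha N}$ translates of $K$ cover $[0,1]^N$. Let $H$ be a subspace of codimension at most $N/4$. Then there is a random $s\in CK\cap H\cap[-1,1]^N$ that has at least $\delta N$ entries equal to $-1$ and satisfies $\E\nu(s)\le C\,\E\nu(P_Hg)$ for every seminorm $\nu$.
\end{Lemma}

\begin{proof}
Let $K'=K\cap[-1,1]^N$. Since $\gamma([0,1]^N)\ge3^{-N}$, (G4) gives $\gamma(K')\ge6^{-N}e^{-\alpha N}$. For $|S|\le N/4$, let $H_S$ consist of the vectors of $H$ that vanish on $S$. It has dimension at least $N/2$. By (G4), the section $K'\cap H_S$ has volume at least $\gamma(K')$, so
\[
\E\max_{y\in K'\cap H_S}\ip gy\ge cN\qquad\text{for some }c=c(\alpha)>0 .
\]
This maximum is $\sqrt N$-Lipschitz in $g$, so it is below $cN/2$ with probability at most $e^{-c^2N/8}$. Choose $\delta\le1/8$ small enough for a union bound. With probability at least $1/2$, the maximum is then at least $cN/2$ for all $|S|\le2\delta N$, and $\sum_i|g_i|\le N$.

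Put $L=4/c$, and let $s$ be the Euclidean projection of $L^2g$ onto $LK\cap H\cap[-1,1]^N$. Thus $s$ maximizes the concave function $\varphi(y)=\ip gy-|y|^2/(2L^2)$ on this set. Let $S=\{i:|s_i|=1\}$, and suppose that the event above holds and $|S|\le2\delta N$. Dropping the slack constraints $|y_i|\le1$, $i\notin S$, does not change the maximizer. The enlarged set contains $L(K'\cap H_S)$, so $\varphi(s)\ge LcN/2-N/2=3N/2$. This contradicts $\varphi(s)\le\sum_i|g_i|\le N$. Hence $|S|>2\delta N$ with probability at least $1/2$.

The map $g\mapsto s$ is odd and $L^2$-Lipschitz, so $s$ is $L^2$-subgaussian by (G1). Since $s\in H$, (G2) gives $\E\nu(s)=\E\nu(P_Hs)\le C'L^2\E\nu(P_Hg)$. Finally, condition on $|S|>2\delta N$, which at most doubles this expectation, and negate $s$ if necessary.
\end{proof}

\begin{Lemma}[Iteration]\label{lem:iterate}
For every $\delta>0$ there is $c>0$ with the following property. Suppose that for every matrix $A$ with $n>m$ rows there is a random $s\in[-1,1]^n$ with at least $\delta n$ entries equal to $-1$ and $\E\disc_A(s)\le c\eps(m/n)^{1/4}$. Then $m_p(k,\eps)\le m$.
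\end{Lemma}

\begin{proof}
Replace $a_i$ by $(1+s_i)^{1/p}a_i$, delete the rows with $s_i=-1$, and repeat until at most $m$ rows remain. The row counts decrease geometrically, so the expected sum of the discrepancies is $O_\delta(c\eps)$. With probability at least $9/10$ this sum is at most $\eps/2$. In that case every cost has changed by a total factor of $1\pm\eps$.
\end{proof}

\subsection{Results for even $p$}

\begin{Theorem}\label{thm:round}
Let $p=2q\ge4$, and let $n$ exceed a constant depending on $p$. There is a random $s\in[-1,1]^I$ with $\Omega(n)$ entries equal to $-1$ such that
\[
\E\disc_A(s)\lesssim\min\Big\{\sqrt{k^q/n},\ \ k^{q+1/2}/n+\sqrt{k^{q-1}/n}\Big\}.
\]
\end{Theorem}

\begin{proof}
\emph{Expanding the cost.} Let $\phi_i=(b_i\otimes v_i,\ \sqrt k\,b_i\otimes b_i,\ |b_i|^2)$, so that $|\phi_i|\lesssim\sqrt k$. By \eqref{eq:query}, we have $|Xv_i+\lambda Qb_i|^2=|Xv_i|^2+h_i$, where
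\[
h_i=2\lambda\ip{Xv_i}{b_i}+\lambda^2|Qb_i|^2=\ip\Theta{\phi_i},\qquad\Theta=(2\lambda X,\ -\lambda^2P/\sqrt k,\ \lambda^2).
\]
Here $|\Theta|\lesssim1$ by \eqref{eq:lewis}. Also $\|h\|_p\lesssim1$, because $|h_i|\lesssim|Xv_i|+1$.

Expand $(|Xv_i|^2+h_i)^q$ by the binomial theorem. For a standard Gaussian $\xi\in\R^d$, the factor $|Xv_i|^{p-2j}$ is a constant times $\E\ip{X^\top\xi}{v_i}^{p-2j}$, and $\E\|X^\top\xi\|_V^{p-2j}\lesssim1$. Therefore
\[
\disc_A(s)\lesssim\sum_{j=0}^q\mu_j(s),\qquad\mu_j(s)=\sup_{t,h}\Big|\frac1n\sum_is_it_i^{p-2j}h_i^j\Big|.
\]
The supremum is over $t\in T$ and over $h=(\ip\Theta{\phi_i})_i$ with $|\Theta|\le1$ and $\|h\|_p\le1$.

\emph{The convex body.} Let $y_i=(1,v_i,\phi_i)$. Call a vector $\ell=(\ip Y{y_i})_i$ \emph{admissible} if $|Y|\le1$ and $\|\ell\|_p\le1$. The vectors $t$, $h$ and $\mathbf1$ are admissible. For $a\le q$, put
\[
\Sigma_a=\frac1n\sum_iy_i^{\otimes a}(y_i^{\otimes a})^\top,\qquad y_i^{(a)}=(\Id+\Sigma_a)^{-1/2}y_i^{\otimes a}.
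\]
By H\"older's inequality, a product of $a$ admissible vectors has $\|\cdot\|_2$-norm at most $1$. So it equals $(\ip Z{y_i^{\otimes a}})_i$ with $|Z|\le1$ and $Z^\top\Sigma_aZ\le1$. Hence
\begin{equation}\label{eq:product}
\text{every such product equals }(\ip{\tilde Z}{y_i^{(a)}})_i\text{ for some }|\tilde Z|\le\sqrt2 .
\end{equation}

Next let $z_i=v_i^{\otimes(q-2)}\otimes\phi_i$ and $\Sigma=\frac1n\sum_iz_iz_i^\top$. Note that $|z_i|^2\lesssim k^{q-1}$. Let $\Pi$ project onto the eigenvectors of $\Sigma$ with eigenvalue at least $1/k$, so that $\Pi\preceq k\Sigma$. Consider the two families
\[
e_i=y_i^{(q-1)},\qquad e_i'=\big(y_i^{(q)},\ \sqrt k\,(\Id-\Pi)z_i\big).
\]
They satisfy $|e_i|^2\lesssim k^{q-1}$, $|e'_i|^2\lesssim k^q$, $\frac1n\sum_ie_ie_i^\top\preceq\Id$ and $\frac1n\sum_ie_i'e_i'^\top\preceq2\,\Id$. For a large constant $C$, let $K$ be the set of $s\in\R^I$ with
\[
\Big\|\frac1n\sum_is_ie_ie_i^\top\Big\|_{\rm op}\le C\sqrt{k^{q-1}/n},\qquad\Big\|\frac1n\sum_is_ie'_ie_i'^\top\Big\|_{\rm op}\le C\sqrt{k^q/n}.
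\]
Theorem \ref{thm:kls} assigns to each point of $[0,1]^I$ one rounding for each family. Two points with the same pair of roundings differ by an element of $K$. Thus $4^{|I|}$ translates of $K$ cover the cube.

Suppose $s\in O(1)\cdot K$. The $j$-th term is a product of $p-j$ admissible vectors. Pad it with copies of $\mathbf1$, split it into two halves, and apply \eqref{eq:product}. This gives
\[
\mu_j(s)\lesssim\sqrt{k^q/n}\quad\text{for all }j,\qquad\mu_j(s)\lesssim\sqrt{k^{q-1}/n}\quad\text{for }j\ge2 .
\]
For $j=1$, write $t_i=\ip x{v_i}$ and
\[
t_i^{p-2}h_i=t_i^q\ip{x^{\otimes(q-2)}\otimes\Theta}{(\Id-\Pi)z_i}+t_i^q\ip{x^{\otimes(q-2)}\otimes\Theta}{\Pi z_i}.
\]
The first summand is $k^{-1/2}$ times a bilinear form in $e_i'$ with test vectors of norm $O(1)$. It contributes $O(\sqrt{k^{q-1}/n})$. Let $\mu_1'(s)$ be the supremum of the contribution of the second summand. It remains to bound $\mu_0$ and $\mu_1'$.

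\emph{The subspace.} Define linear maps
\[
L_0s=\sum_is_iv_i^{\otimes p},\qquad L_1s=\sum_is_i\,v_i^{\otimes q}\otimes\Pi z_i .
\]
Their columns have norms $O(k^q)$ and $O(k^{q-1/2})$, respectively. Let $H$ be the orthogonal complement of the top $\lfloor|I|/8\rfloor$ right singular vectors of both maps. Comparing with their Frobenius norms gives
\[
\|L_0P_H\|_{\rm op}\lesssim k^q,\qquad\|L_1P_H\|_{\rm op}\lesssim k^{q-1/2}.
\]
Draw $s$ from Lemma \ref{lem:color} with this $K$ and $H$. By that lemma and (G2),
\begin{align*}
\E\mu_0(s)&\lesssim\frac{k^q}n\,\E\sup_{\|x\|_V\le1}|\ip G{x^{\otimes p}}|,\\
\E\mu_1'(s)&\lesssim\frac{k^{q-1/2}}n\,\E\sup_{\|x\|_V\le1,\ |\Theta|\le1}|\ip{G'}{x^{\otimes q}\otimes\Pi(x^{\otimes(q-2)}\otimes\Theta)}|,
\end{align*}
where $G$ and $G'$ are standard Gaussian tensors.

Let $\mathcal N$ be a $1/(2p)$-net of the unit ball of $\|\cdot\|_V$, of size $e^{O(k)}$. The supremum over this ball of the norm of a multilinear map with at most $p$ arguments is at most twice its maximum over tuples from $\mathcal N$. This follows by replacing one argument at a time. So the first expectation is $O(\sqrt k)$ by \eqref{eq:lewis} and (G1).

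For the second, fix $x_1,\dots,x_{p-2}\in\mathcal N$ and consider the linear map
\[
J:\Theta\mapsto x_1\otimes\dots\otimes x_q\otimes\Pi(x_{q+1}\otimes\dots\otimes x_{p-2}\otimes\Theta).
\]
Its operator norm is at most $1$. Since $\Pi\preceq k\Sigma$, H\"older's inequality bounds its Frobenius norm:
\[
|J|^2\le k\cdot\frac1n\sum_i|\phi_i|^2\prod_{l=q+1}^{p-2}\ip{x_l}{v_i}^2\lesssim k^2 .
\]
Thus $|J^\top G'|$ is $1$-Lipschitz in $G'$ and has mean $O(k)$. By (G1), its maximum over the $e^{O(k)}$ tuples also has mean $O(k)$. Both $\E\mu_0(s)$ and $\E\mu_1'(s)$ are therefore $O(k^{q+1/2}/n)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:even}]
Apply Theorem \ref{thm:round} and Lemma \ref{lem:iterate} with
\[
m=C\min\{k^q/\eps^2,\ k^{q+1/2}/\eps+k^{q-1}/\eps^2\}.
\]
This is the claimed size in all three regimes.

For the running time, first apply \cite{WY25} with accuracy $\eps/3$, which leaves $\mathrm{poly}(k/\eps)$ rows. Express these in an orthonormal basis of their span, and append $k$ zero coordinates so that every query is represented up to rotation. All dimensions are now $\mathrm{poly}(k/\eps)$.

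Constant-factor approximations to $F_0$ \cite{DTV11} and to the Lewis coordinates \cite{CP15} can be found in polynomial time, and they affect only the constants above. The body $K$ has an eigenvalue separation oracle, so the projection in Lemma \ref{lem:color} is a tractable convex program. It suffices to solve it approximately and round the nearly tight entries, because $\disc_A(s)\le\max_i|s_i|$. We repeat a draw until enough entries are tight. The suprema $\mu_0$ and $\mu_1'$ are never computed.
\end{proof}

\subsection{Results for general $p$}

Let $p\ne2$ and $D=k^{\max\{1,p/2\}}$. Define two seminorms on $\R^I$:
\[
\nu_0(s)=\sup_{t\in T}\Big|\frac1n\sum_is_i|t_i|^p\Big|,\qquad
\nu_1(s)=\sup_F\Big|\frac1n\sum_is_i\big(|Xv_i+\lambda Qb_i|^p-|Xv_i|^p\big)\Big|.
\]
Let $\xi\in\R^d$ be a standard Gaussian and $\kappa=\E|\xi_1|^p$. Then $\kappa|Xv_i|^p=\E|\ip{X^\top\xi}{v_i}|^p$ and $\E\|X^\top\xi\|_V^p=\kappa\|X\|_V^p$. So \eqref{eq:query} gives
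\begin{equation}\label{eq:split}
\disc_A(s)\le2^p\nu_0(s)+\nu_1(s).
\end{equation}

\begin{Lemma}[From sparsifiers to a covering]\label{lem:cover}
Under the hypothesis of Theorem \ref{thm:reduction}, the cube $[0,1]^I$ is covered by $e^{O(n)}$ translates of $\{s:\nu_0(s)\le C\sqrt{M(n)/n}\}$.
\end{Lemma}

\begin{proof}
Let $y^{(0)}\in[0,1]^I$. We construct $y^{(j)}\in[0,1]^I$ with at most $n2^{-j}$ nonzero entries. Given $y^{(j)}$, put $\eta_j=\sqrt{2^{j+2}M(n)/n}$. If $\eta_j\ge1$, let $w^{(j)}=0$. Otherwise, sparsify the matrix with rows $(y_i^{(j)})^{1/p}(v_i,1)$ to $\lfloor n2^{-j-1}\rfloor$ rows. The accuracy is at most $\eta_j$. Let $w^{(j)}$ be the resulting weights on the vectors $(v_i,1)$.

In both cases, $w^{(j)}\ge0$ has at most $n2^{-j-1}$ nonzero entries, and
\[
\nu_0(y^{(j)}-w^{(j)})\le\eta_j,\qquad\sum_iw_i^{(j)}\le2\sum_iy_i^{(j)}\le2n2^{-j}.
\]
The second bound comes from querying the appended coordinate. Write $2w^{(j)}=z^{(j)}+y^{(j+1)}$ as the sum of its integer and fractional parts. The process reaches zero after $O(\log n)$ steps, and
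\[
y^{(0)}-\sum_j2^{-j-1}z^{(j)}=\sum_j2^{-j}(y^{(j)}-w^{(j)}).
\]
The right side has $\nu_0$-norm at most $\sum_j2^{-j}\eta_j\lesssim\sqrt{M(n)/n}$. Each $z^{(j)}$ is a nonnegative integer vector with sum at most $4n2^{-j}$. There are $\exp(O(n(j+1)2^{-j}))$ such vectors, and hence $e^{O(n)}$ possible sequences $(z^{(j)})_j$.
\end{proof}

\begin{Lemma}[Terms involving the residuals]\label{lem:mixed}
$\E\nu_1(g)\lesssim\sqrt{D/n}$.
\end{Lemma}

\begin{proof}
Take $\xi$ independent of $g$, and put
\[
t_i^F=\ip{X^\top\xi}{v_i},\qquad\beta_i^F=\lambda\ip{Q\xi}{b_i},\qquad\Phi(t,\beta)=|t+\beta|^p-|t|^p-|\beta|^p .
\]
Then
\begin{equation}\label{eq:average}
|Xv_i+\lambda Qb_i|^p-|Xv_i|^p=(\lambda|Qb_i|)^p+\kappa^{-1}\E_\xi\Phi(t_i^F,\beta_i^F).
\end{equation}
Call a function $\Psi(t,\beta)$ \emph{good} if
\[
\E_g\sup_F\Big|\frac1n\sum_ig_i\,\E_\xi\Psi(t_i^F,\beta_i^F)\Big|\lesssim\sqrt{D/n}.
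\]
We will show that $|\beta|$ and $\Phi$ are good. This suffices. Indeed, $\E_\xi|\beta^F_i|$ is a constant times $\lambda|Qb_i|$, and $y\mapsto y^p$ is Lipschitz on $[0,4]$. So (G3) handles the first term of \eqref{eq:average}.

\emph{Step 1: fixing $\xi$.} Let $r=3p/(2-p)$ if $p<2$, and $r=2p$ if $p>2$. Put $\zeta_i=\ip\xi{b_i}$ and
\[
\mathcal B=\big\{\beta=(\lambda'\zeta_i+\ip z{b_i})_{i\in I}:\ |\lambda'|\le1,\ |z|\le\sqrt k,\ \|\beta\|_r\le1\big\}.
\]
For $R\in\{1,2,4,\dots\}$, let
\[
Z_R=\sup_{t\in T,\ \beta\in\mathcal B}\Big|\frac1n\sum_ig_iR^{-p}\Psi(Rt_i,R\beta_i)\Big|.
\]
We claim that $\Psi$ is good provided that, for all $\xi$ and $R$,
\begin{equation}\label{eq:goal}
\E_gZ_R\lesssim(1+\|\zeta\|_r)\sqrt{D/n}.
\end{equation}
To see this, let $R_F$ be the least such $R$ with $t^F\in RT$ and $\beta^F\in R\mathcal B$. Then
\[
R_F\lesssim1+\|X^\top\xi\|_V+|P\xi|/\sqrt k+\|\beta^F\|_r .
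\]
The last three terms are seminorms of $\xi$ with mean $O(1)$, so $\E R_F^{2p+2}\lesssim1$ by (G1), uniformly in $F$. With $Z=\sum_RZ_R/R$, we have $|\frac1n\sum_ig_i\Psi(t_i^F,\beta_i^F)|\le R_F^{p+1}Z$. By Cauchy--Schwarz in $\xi$, the supremum in the definition of goodness is $O((\E_\xi Z^2)^{1/2})$. Since $Z$ is a seminorm of $g$, (G1) gives $\E_gZ^2\lesssim(\E_gZ)^2$. The claim now follows from $\E\|\zeta\|_r^2\lesssim1$.

\emph{Step 2: one level of a chain.} A \emph{link} is a tuple $\Delta=(\Delta_i)_{i\in I}$ of real functions, with $\Delta_i(0)=0$ and $\Delta_i$ being $\delta_i$-Lipschitz. Since $|b_i|\lesssim1$, (G3) and (G1) give, for any family of $N$ links,
\begin{equation}\label{eq:link}
\E\max_\Delta\sup_{\beta\in\mathcal B}\Big|\frac1n\sum_ig_i\Delta_i(\beta_i)\Big|
\lesssim\frac1{\sqrt n}\max_\Delta\Big(\sqrt k\,\|\delta\|_2+\|\delta\zeta\|_2+\sqrt{\log N}\sup_{\beta\in\mathcal B}\|\Delta(\beta)\|_2\Big).
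\end{equation}
A single link with $\delta=\mathbf1$ proves \eqref{eq:goal} for $\Psi=|\beta|$.

For $\Phi$ we chain over $T$. We approximate $t\in T$ by its nearest points in successively finer nets, starting at $0$, and use $\Phi(0,\cdot)=0$. Consecutive approximations $t',t$ give the link $\Delta_i=\Phi(t_i,\cdot)-\Phi(t'_i,\cdot)$. The function $\Phi$ is $p$-homogeneous, so for $p<2$ we may take $R=1$.

\emph{Step 3: the case $1<p<2$.} The derivative of $|y|^p$ is $(p-1)$-H\"older, so we may take $\delta_i=C|t_i-t_i'|^{p-1}$. Use $2^{-j}$-nets of $T$ in $\|\cdot\|_p$. Level $j\ge0$ has $e^{O(k(j+1))}$ links, each with $\|\delta\|_{p/(p-1)}\lesssim2^{-j(p-1)}$. We have $|\Delta_i(\beta_i)|\le\delta_i|\beta_i|$ and $(p-1)/p+1/r\le1/2$. So H\"older's inequality bounds \eqref{eq:link} by a constant times
\[
2^{-j(p-1)}\big(\sqrt{k(j+1)}+\|\zeta\|_r\big)/\sqrt n .
\]
Summing over $j$ proves \eqref{eq:goal}.

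\emph{Step 4: the case $p=1$.} Here $r=3$. The function $\Phi$ is $2$-Lipschitz in $\beta$, and
\[
|\Phi(t,\beta)-\Phi(t',\beta)|\le2\min\{|t-t'|,|\beta|\}\le2|t-t'|^{1/4}|\beta|^{3/4}.
\]
By Cauchy--Schwarz, on $T\times\mathcal B$ we get
\[
\|\Phi(t,\beta)-\Phi(t',\beta')\|_2\le2\|\beta-\beta'\|_2+2\|t-t'\|_1^{1/4}.
\]
The metric $\|t-t'\|_1^{1/4}$ embeds isometrically in Hilbert space by Schoenberg's theorem. The Sudakov--Fernique inequality therefore compares our process with a sum of two independent Gaussian processes, one on $\mathcal B$ and one on $T$. The first contributes $O((\sqrt k+\|\zeta\|_2)/\sqrt n)$. By (G5) and Dudley's bound, the second contributes $O(\sum_j2^{-j/4}\sqrt{k(j+1)/n})$. This proves \eqref{eq:goal}.

\emph{Step 5: the case $p>2$, large $\beta$.} Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\Lambda=C_1\sqrt{\log(2k)}$ for a large constant $C_1$, and let $\Psi=\Phi\cdot\chi(\beta/\Lambda)$. We first show that $\Phi-\Psi$ is good.

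This function is $C^2$, and its second derivatives are $O((1+|t|+|\beta|)^p\mathbf1_{|\beta|\ge\Lambda})$. Let $\Gamma(\Sigma)$ be its mean under $N(0,\Sigma)$, so that $\Gamma(0)=0$. Consider the convex set of $2\times2$ covariances with $\Sigma_{11}\le Ck$ and $\Sigma_{22}\le C$. By the Gaussian interpolation formula, $\Gamma$ is Lipschitz on this set with constant $O(k^{p/2}e^{-c\Lambda^2})=O(1/k)$.

The covariance of $(t_i^F,\beta_i^F)$ lies in this set. Its entries are
\[
\ip{X^\top X}{v_iv_i^\top},\qquad\ip{\lambda X}{b_iv_i^\top},\qquad\lambda^2|b_i|^2-\ip{\lambda^2P/\sqrt k}{\sqrt k\,b_ib_i^\top}.
\]
Each is a linear functional of norm $O(1)$, depending only on $F$, applied to a vector of norm $O(k)$, depending only on $i$. So (G3) bounds the contribution of $\Phi-\Psi$ by $O(n^{-1/2})$.

\emph{Step 6: the case $p>2$, small $\beta$.} It remains to prove \eqref{eq:goal} for $\Psi$. We have $R^{-p}\Psi(Rt,R\beta)=\Phi(t,\beta)\chi(R\beta/\Lambda)$, so the links of Step 2 are multiplied by this cutoff. By the product rule, uniformly in $R\ge1$, we may take
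\[
\delta_i=C|t_i-t_i'|(|t_i|+|t_i'|+\Lambda)^{p-2},\qquad\text{and then}\qquad|\Delta_i|\le2\Lambda\delta_i .
\]
Recall that $t\in T$ satisfies $\|t\|_p\le1$ and $\|t\|_\infty\lesssim\sqrt k$. Hence $\|t\|_u\lesssim k^{(1-p/u)_+/2}$ for all $u>0$.

Put $\theta=\min\{p-2,1\}/4$. For $j\ge0$, let $T_j\subseteq T$ be a net in $\|\cdot\|_{2p}$ of radius $2^{-j}k^{\theta/2}$. By \eqref{eq:lewis} and the two parts of (G5), we can arrange that
\[
\log|T_0|\lesssim k^{1-\theta},\qquad\log|T_j|\lesssim k(j+\log(2k)).
\]
The links from $0$ to $T_0$ satisfy
\[
\|\delta\|_2\lesssim\|t\|_p\,\big\||t|+\Lambda\big\|_{2p}^{p-2}\lesssim k^{(p-2)/4},
\]
and $\Lambda\sqrt{\log|T_0|}\lesssim\sqrt k$. For the links from $T_j$ to $T_{j+1}$, put $u=2p(p-2)/(p-1)$. Then $\|t\|_u^{p-2}\lesssim k^{(p-3)_+/4}=k^{(p-2)/4-\theta}$, and H\"older's inequality gives
\[
\|\delta\|_2\lesssim\|t-t'\|_{2p}\,\big\||t|+|t'|+\Lambda\big\|_u^{p-2}\lesssim2^{-j}\Lambda^{p-2}k^{(p-2)/4-\theta/2}.
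\]
The factor $k^{-\theta/2}$ absorbs all powers of $\log(2k)$. So the first and third terms of \eqref{eq:link}, summed over all levels, total $O(k^{p/4}/\sqrt n)$.

For the second term, $\|\delta\|_\infty\lesssim k^{(p-1)/2}$, so
\[
\|\delta\zeta\|_2\le\|\delta\|_2^{1-1/p}\|\delta\|_\infty^{1/p}\|\zeta\|_{2p}\lesssim\sqrt k\,\|\delta\|_2^{1-1/p}\|\zeta\|_r .
\]
Summed over the levels, this is $O(k^{p/4}\|\zeta\|_r)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Apply Lemma \ref{lem:color} to the body from Lemma \ref{lem:cover}, with $H=\R^I$. By \eqref{eq:split} and Lemma \ref{lem:mixed}, for $n>m$ the coloring satisfies
\[
\E\disc_A(s)\lesssim\sqrt{\frac{M(n)+D}n}\le\sqrt{\frac{M(m)+D}m}\Big(\frac mn\Big)^{1/4}.
\]
Lemma \ref{lem:iterate} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:small} and \ref{thm:other}]
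By Theorem \ref{thm:known}, the hypothesis of Theorem \ref{thm:reduction} holds with $M(N)=Ck$ for $p<2$, and with $M(N)=Ck^{p/2}\log^2(2k)\log(e^2N)$ for $p>2$. When $M(N)\ge N$, the zero vector serves as the sparsifier. The case $p=2$ is in \cite{CEMMP15}.
\end{proof}

\section{Lower bounds}

The arguments in this section hold even if negative weights are allowed.

\subsection{Two tools}

\begin{Lemma}[Spread vectors]\label{lem:spread}
Let $p\ge2$, $J\ge1$ and $1\le r\le h$. There are unit vectors $u_1,\dots,u_J\in\R^h$, and $h\times r$ matrices $R_1,\dots,R_J$ with orthonormal columns, such that for all $|x|\le1$ and $\ell\in\{p-1,p\}$,
\[
\sum_j|\ip{u_j}x|^p\lesssim1+\frac J{h^{p/2}},\qquad
\sum_{j,l}|\ip{R_je_l}x|^p\lesssim1+\frac{Jr}{h^{p/2}},\qquad
\sum_{j\ne j'}|\ip{u_j}{u_{j'}}|^{2\ell}\lesssim\frac{J^2}{h^\ell}.
\]
\end{Lemma}

\begin{proof}
Choose everything independently and uniformly. By concentration on the orthogonal group, the matrix $[R_1\cdots R_J]$, viewed as a vector, is $O(h^{-1/2})$-subgaussian. A $Jr\times h$ Gaussian matrix has expected $\ell_2\to\ell_p$ norm $O(\sqrt h+(Jr)^{1/p})$ by Chevet's inequality. So (G2) and Markov's inequality give the second bound with probability $9/10$. The first is the case $r=1$. The third follows from $\E|\ip{u_j}{u_{j'}}|^{2\ell}\lesssim h^{-\ell}$.
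\end{proof}

\begin{Lemma}[Spectral criterion]\label{lem:spectral}
Let $A$ have $n$ rows, and suppose that $\disc_A(s)\ge|Ls|$ for all $s$. Suppose that the matrix $L$ has at least $\rho n$ singular values of size at least $\sigma$. If $\eps<\sigma\rho\sqrt n/8$, then some row submatrix of $A$ has no $\eps$-coreset of size less than $\rho n/16$.
\end{Lemma}

\begin{proof}
If $\rho n<8$, the claim says only that a coreset of a nonzero matrix is nonempty. Otherwise, let $\Pi$ project onto the corresponding right singular vectors, and take $S$ from Theorem \ref{thm:ri}. Then $|S|\ge\rho n/8$. Let $w$ be a coreset for the rows in $S$ of size less than $\rho n/16$, and put $s=w-\mathbf1_S$. Then $|s|^2\ge\rho n/16$. Deleting rows only decreases costs, so
\[
\eps\ge\disc_A(s)\ge\sigma|\Pi s|\ge\sig{}ma\rho\sqrt n/8,
\]
a contradiction.
\end{proof}

We will verify the hypothesis as follows. If $L_0$ is an isometry from $\R^n$ and $|E|^2\le n/16$, then at most $n/4$ singular values of $E$ exceed $1/2$. Hence
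\begin{equation}\label{eq:perturb}
L_0+E\text{ has at least }3n/4\text{ singular values of size at least }1/2 .
\end{equation}

\subsection{Bounds from orthogonal residuals}

\begin{Theorem}\label{thm:lb-residual}
For all $p\ge1$, we have $m_p(k,\eps)\gtrsim k/\eps^2$. If $p\ge2$ and $k\eps^2$ is below a small constant, then also $m_p(k,\eps)\gtrsim k^{p/2-1}/\eps^2$.
\end{Theorem}

\begin{proof}
Both instances have $J$ groups of $r\ge4$ points. They use orthonormal vectors $e_{jl}$, for $j\le J$ and $l\le r$, that are orthogonal to $\R^k$. Suppose that a coreset $w$ keeps at most half of the points. Let $s=w-\mathbf1$, let $\sigma_{jl}\in\{\pm1\}$ be the sign of $s_{jl}$, and put $y_j=r^{-1/2}\sum_l\sigma_{jl}e_{jl}$. Note that $\sum_{j,l}|s_{jl}|\ge Jr/2$.

For the first bound, take $J=k$ and $a_{jl}=e_j+e_{jl}$. Let $F_\pm$ be the span of the $k$ vectors $e_j\pm y_j$. The squared distance from $a_{jl}$ to $F_\pm$ is
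\[
\frac32-\frac1{2r}\mp\frac{\sigma_{jl}}{\sqrt r}\in\Big[\frac78,2\Big].
\]
So $f_{jl}(F_-)-f_{jl}(F_+)=\sigma_{jl}\cdot\Theta(r^{-1/2})$. Subtracting the two coreset guarantees gives $r^{-1/2}\sum_{j,l}|s_{jl}|\lesssim\eps kr$, and thus $\eps\gtrsim r^{-1/2}$. This is false for $r=\lfloor c/\eps^2\rfloor$ with $c$ small.

For the second bound, take $J=\lceil k^{p/2}\rceil$ vectors $u_j\in\R^k$ from Lemma \ref{lem:spread}. Put $\eta=k^{-1/2}$ and $a_{jl}=u_j+\eta e_{jl}$. Choose a group $j$ with $\sum_l|s_{jl}|\ge r/2$, and let
\[
F_\pm=(u_j^\perp\cap\R^k)\oplus\operatorname{span}(u_j\pm y_j).
\]
A point in a group $j'\ne j$ has squared distance $\frac12\ip{u_j}{u_{j'}}^2+\eta^2$ to both subspaces. The point $a_{jl}$ has squared distance
\[
\frac12+\eta^2-\frac{\eta^2}{2r}\mp\frac{\eta\sigma_{jl}}{\sqrt r}\in\Big[\frac38,2\Big].
\]
Both costs are $O(r)$, by Lemma \ref{lem:spread} and $J\eta^p\lesssim1$. Subtracting the guarantees gives $\eta r^{-1/2}\cdot r\lesssim\eps r$. This is false for $r=\lfloor c/(k\eps^2)\rfloor$ with $c$ small.
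\end{proof}

The first bound completes the proof of Theorem \ref{thm:small}.

\subsection{Results for even $p$}

\begin{Theorem}\label{thm:lb-even}
For even $p\ge4$, some matrix with at most $k+1$ columns requires coresets of size $\Omega(\min\{k^{p/2}/\eps^2,\ k^{(p+1)/2}/\eps,\ k^p\})$. The proof queries only hyperplanes.
\end{Theorem}

\begin{proof}
Let $h=\lfloor(k+1)/2\rfloor$. For a small constant $c$, put
\[
r=\min\{h,\lfloor c/\eps^2\rfloor\},\qquad J=\Big\lceil c\min\Big\{\frac{h^{p/2}}{\eps\sqrt r},\ h^{p-1}\Big\}\Big\rceil .
\]
Take $u_j$ and $R_j$ from Lemma \ref{lem:spread}. Let $A$ have the $n=Jr$ rows $a_{jl}=(u_j,R_je_l)\in\R^{2h}$. For $|x|,|y|\le1$,
\[
\sum_{j,l}\ip{a_{jl}}{(x,y)}^p\lesssim B:=r(1+J/h^{p/2}).
\]
Hyperplane queries show that the polynomial $\tau\mapsto\sum_{j,l}s_{jl}\ip{a_{jl}}{(x,\tau y)}^p$ is $O(B\disc_A(s))$ on $[-1,1]$. Its degree is at most $p$, so its linear coefficient obeys the same bound. Take $x=u_{j'}$ and maximize over $y$. Writing $s_j=(s_{jl})_l$, we obtain
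\[
\Big|\sum_j\ip{u_{j'}}{u_j}^{p-1}R_js_j\Big|\lesssim B\disc_A(s)\qquad\text{for every }j'.
\]
Stack these $J$ vectors into $Ls$. Then $\disc_A(s)\gtrsim|Ls|/(B\sqrt J)$.

The diagonal blocks $R_j$ of $L$ form an isometry. The other blocks have total squared Frobenius norm $O(rJ^2/h^{p-1})$, and they are absent if $J=1$. By the choice of $J$, this total is at most $n/16$. So \eqref{eq:perturb} and Lemma \ref{lem:spectral} give a lower bound of $\Omega(Jr)$, provided that
\[
\frac{\eps B\sqrt J}{\sqrt n}=\eps\sqrt r\,(1+J/h^{p/2})
\]
is below a small constant. This quantity is at most $2\sqrt c+c$. Substituting the values of $J$ and $r$ gives the claimed bound.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:even}]
If $\eps\ge k^{-3/2}$, then $k^{(p+1)/2}/\eps\le k^{p/2+2}\le k^p$, so Theorem \ref{thm:lb-even} gives the first two regimes. If $\eps\le k^{-3/2}$, then $k\eps^2\le\eps_0^{4/3}$, so Theorem \ref{thm:lb-residual} gives the third.
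\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparsifier}]
The lower bound is Theorem \ref{thm:lb-even} with $k=d-1$. For the upper bound, take $k=d$. Then every $b_i$ vanishes in every round, so only $\mu_0$ occurs in the proof of Theorem \ref{thm:round}. The discrepancy is $O(\min\{\sqrt{d^{p/2}/n},\ d^{(p+1)/2}/n\})$, and the iteration of Lemma \ref{lem:iterate} gives the first two terms. Carath\'eodory's theorem, applied to the tensors $a_i^{\otimes p}$, gives the third.
\end{proof}

\subsection{Results for non-even $p>2$}

The following spectral fact is due to \cite{LWW21}. We include a short proof.

\begin{Lemma}\label{lem:cube}
Suppose that $p$ is not an even integer and that $r>2p$ is a multiple of $4$. The matrix $W=(|\ip z{z'}|^p)_{z,z'\in\{\pm1\}^r}$ has $\binom r{r/2}$ eigenvalues of magnitude $\Omega(2^{r/2}/\sqrt r)$.
\end{Lemma}

\begin{proof}
Let $\pi_p$ be the Taylor polynomial of $\cos$ consisting of its terms of degree less than $p$. By scaling,
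\[
\int_0^\infty(\cos(\theta t)-\pi_p(\theta t))\,\theta^{-1-p}\,d\theta=c_p|t|^p,
\]
and $c_p\ne0$ because the integrand has constant sign. Each Walsh character $\chi_S$ is an eigenvector of $W$, with eigenvalue $\sum_z\chi_S(z)|\sum_iz_i|^p$.

If $|S|=r/2$, then $\chi_S$ is orthogonal to all polynomials of degree less than $p$. Moreover,
\[
\sum_z\chi_S(z)\cos\Big(\theta\sum_iz_i\Big)=(-1)^{r/4}2^{r/2}\sin^{r/2}(2\theta).
\]
So the eigenvalue has magnitude $|c_p|^{-1}2^{r/2}\int_0^\infty\sin^{r/2}(2\theta)\theta^{-1-p}\,d\theta$. The integrand is nonnegative, and it is $\Omega(1)$ on an interval of length $\Omega(r^{-1/2})$ around $\pi/4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:other}]
Let $r$ be the largest multiple of $4$ with $2^rr^{p+2}\le c/\eps^2$, for a small constant $c$. Then $2p<r\lesssim\log(1/\eps)$. If $k<r$, the bound $\Omega(k/\eps^2)$ of Theorem \ref{thm:lb-residual} already suffices.

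Otherwise let $h=\lfloor k/r\rfloor$ and $J=\lceil ch^{p/2}\rceil$, and take $u_j\in\R^h$ from Lemma \ref{lem:spread}. Let $A$ have the $n=J2^r$ rows $u_j\otimes z$, for $z\in\{\pm1\}^r$. Query the hyperplanes orthogonal to these same vectors. Up to a common factor, the matrix of costs is $G\otimes W$, where $G=(|\ip{u_j}{u_{j'}}|^p)_{j,j'}$. Its row sums are $O(2^rr^{p/2})$ by Lemma \ref{lem:spread} and Khintchine's inequality. Hence
\[
\disc_A(s)\gtrsim\frac{|(G\otimes W)s|}{2^rr^{p/2}\sqrt n}.
\]
By Lemma \ref{lem:spread}, $|G-\Id|^2\le J/16$. So \eqref{eq:perturb} and Lemma \ref{lem:cube} show that a fraction $\rho=\Theta(r^{-1/2})$ of the singular values of $G\otimes W$ are $\Omega(2^{r/2}/\sqrt r)$. Lemma \ref{lem:spectral} therefore applies when $\eps$ is below a small multiple of $2^{-r/2}r^{-p/2-1}$. Our choice of $r$ ensures this, and we conclude that
\[
m_p(k,\eps)\gtrsim\rho n\gtrsim\Big(\frac kr\Big)^{p/2}\frac{2^r}{\sqrt r}\gtrsim\frac{k^{p/2}}{\eps^2\,r^{(3p+5)/2}}.\qedhere
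\]
\end{proof}

\end{document}
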